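\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathscr F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Supports of non-local SPDEs]{Instantaneous propagation of supports for non-local SPDEs with arbitrary noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

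\begin{abstract}
We study non-negative solutions to SPDEs on $\R^d$ whose spatial motion is a L\'evy process with jumps. On a lattice, Hughes and Ortgiese showed that a sufficiently singular noise coefficient keeps the support compact at almost all times. We prove that in the continuum this can happen only if the motion hits points. Otherwise, and hence in every dimension $d\ge2$, all locally bounded solutions have instantaneous propagation of supports at almost all times. The noise coefficient is arbitrary, and the noise need only be imperfectly correlated at distinct points.

For the fractional Laplacian with coefficient $u^\gamma$ and Riesz or white noise, we find the critical dimension of the sets on which a solution can vanish, and we determine the behaviour of the support for all $\gamma\in(0,1)$. The proofs use neither branching, duality nor uniqueness. The main tool is a result on the common zeros of two non-negative semimartingales.
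\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A population whose members can jump sends mass at a positive rate into every vacant region within reach, while noise that is strong at low densities wipes out small amounts of mass. This paper asks when the second effect can keep a region vacant. We show that a condition on the spatial motion alone is necessary: it must hit points.

For continuous motion the picture is classical. Non-negative solutions to
\[
\partial_tu=\tfrac12\Delta u+u^\gamma\dot W,\qquad t>0,\ x\in\R,
\]
with space-time white noise keep a compact support if $\gamma\in(0,1)$ \cite{I,S,MP,K}, and become strictly positive if $\gamma\ge1$ \cite{M}. Han, Kim and Yi \cite{HKY} proved the compact support property for correlated noise in all dimensions, again for every $\gamma\in(0,1)$.

When the motion has jumps, most known results concern superprocesses. Perkins \cite{P} and Evans and Perkins \cite{EP} proved \emph{instantaneous propagation of supports}: at a fixed time, the support contains every point that can be reached from it by a jump. Other branching mechanisms are treated in \cite{LZ}, and Fleming--Viot processes in \cite{HZ}. For stable motion, Hughes \cite{H} found a critical dimension for the sets on which the density can vanish, and Hong and Mytnik \cite{HM1,HM2} found exceptional times of compact support. These works rely on the branching property or on an explicit genealogy.

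Hughes and Ortgiese \cite{HO} showed that a different noise coefficient can reverse the conclusion. Solutions to the lattice system
\[
dX_t(i)=\cL X_t(i)\,dt+X_t(i)^\gamma\,dB_t(i),\qquad i\in\mathbb Z^d,
\]
with $\gamma<1/2$ have compact support at almost all times, in every dimension and for every random walk generator $\cL$. Their motivation was to understand non-local SPDEs, for which they expect similar results. In particular they conjecture the same behaviour for the fractional heat equation on $\R$ with white noise, and they ask what happens for other $\gamma\in(0,1)$.

We consider the general equation
\begin{equation}\label{spde}
\partial_tu=\cL^*u+f(u)+g\,\dot F,\qquad t>0,\ x\in\R^d,
\end{equation}
where $\cL$ generates a L\'evy process, $\dot F$ is a Gaussian noise that is white in time, and $g\ge0$ is any predictable field. Our main result, Theorem~\ref{thmA}, says that supports propagate instantaneously at almost all times whenever the L\'evy process does not hit points. Thus the phenomenon found by Evans and Perkins does not depend on branching in this case. For $d\ge2$ no choice of $g$ produces an analogue of the lattice theorem, in contrast with the case of continuous motion.

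We then give a detailed description for $\cL=-(-\Delta)^{\alpha/2}$ and $g\asymp u^\gamma$, with noise covariance $|x|^{-\beta}$. The support is compact at fixed times exactly when
\begin{equation}\label{gammac}
d=1<\alpha\qquad\text{and}\qquad\gamma<\gamma_c:=\frac{\alpha+\beta-2}{2(\alpha-1)}.
\end{equation}
So the hypothesis of the main theorem is sharp among isotropic stable processes. White noise corresponds to $\beta=1$, where we obtain the value $1/2$ predicted in \cite{HO}. For Riesz noise $\gamma_c$ is strictly smaller, and there is no compact phase if $\alpha+\beta\le2$.

For the Laplacian with white noise, uniqueness in law has recently been established for all $\gamma\in(0,1]$ \cite{U}. We know of no such result in the generality considered here, and all our statements apply to every solution.

\section{Main results}

We work on a filtered probability space satisfying the usual conditions. Let $\xi$ be a L\'evy process on $\R^d$ started from $0$, with generator $\cL$ and L\'evy measure $\nu$. We say that $\xi$ \emph{hits points} if the set of $x$ with $\bP(\xi_t=x\text{ for some }t>0)>0$ has positive Lebesgue measure. By the theory of Kesten and Bretagnolle \cite[Section II.5]{B}, this holds if and only if the measure
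\[
U(dx)=\int_0^\infty e^{-t}\,\bP(\xi_t\in dx)\,dt
\]
has a bounded density, and it never holds for $d\ge2$.

The noise $F$ has spatial covariance $\Lambda$. We write
\[
\cE(G,G')=\iint G(x)G'(y)\Lambda(x-y)\,dx\,dy,\qquad\cE(G)=\cE(G,G).
\]
The stochastic integrals of predictable fields $G,G'$ against $F$ are continuous local martingales with bracket $\int_0^t\cE(G_s,G'_s)\,ds$.

\begin{assumption}\label{A1}
(a) Either $\Lambda=\delta_0$, or $\Lambda:\R^d\to[0,\infty]$ is continuous, locally integrable and positive definite, with $\Lambda(x)<\Lambda(0)\le\infty$ for $x\ne0$.

(b) The function $f$ is Borel and locally bounded, with $f(0)=0$. The field $g$ is predictable and non-negative.
\end{assumption}

A \emph{locally bounded solution} to \eqref{spde} is a predictable field $u\ge0$ that is a.s.\ bounded on compact subsets of $\R_+\times\R^d$ and satisfies, for each $\phi\in C_c^\infty(\R^d)$, almost surely for all $t\geq 0$,
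\begin{equation}\label{weak}
\langle u_t,\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle u_s,\cL\phi\rangle+\langle f(u_s),\phi\rangle\big)ds+\int_0^t\!\!\int g_s(x)\phi(x)F(ds,dx).
\end{equation}
It is understood that $\int_0^t(\langle u_s,|\cL\phi|\rangle+\cE(g_s|\phi|))\,ds<\infty$ a.s. We write $\supp(u_t)$ for the closed support of the measure $u_t(x)\,dx$.

\begin{theorem}\label{thmA}
Suppose that Assumption~\ref{A1} holds and that $\xi$ does not hit points, as is always the case for $d\ge2$. Let $u$ be a locally bounded solution to \eqref{spde}. Then with probability one,
\[
\supp(u_t)+\supp(\nu)\subseteq\supp(u_t)\qquad\text{for Lebesgue-almost every }t\ge0.
\]
\end{theorem}

If $\xi$ has any jumps at all, the support is therefore empty or unbounded at almost all times. If sums of jumps are dense, it is empty or equal to $\R^d$. The coefficient $g$ may be discontinuous and may depend on the whole past of the solution. Strong absorption, such as $f(u)=-u^p$ with $0<p<1$, is also allowed.

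Our other results concern the fractional equation. Let $P_t$ and $p_t(x)$ be the semigroup and heat kernel of $-(-\Delta)^{\alpha/2}$.

\begin{assumption}\label{A2}
(a) We have $\cL=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2)$, and $f=0$. For some $\gamma\in(0,1)$ and $C_0\ge1$, we have $C_0^{-1}u^\gamma\le g\le C_0u^\gamma$.

(b) Either $\Lambda(x)=|x|^{-\beta}$ with $0<\beta<\alpha\wedge d$, or $\Lambda=\delta_0$ and $d=1<\alpha$. In the second case we set $\beta=1$.

(c) The initial state $u_0\ge0$ is deterministic, continuous, compactly supported and non-zero. The field $u\ge0$ is adapted and jointly continuous, $\sup_{t\le T,\,x}\E[u_t(x)^p]<\infty$ for all $p,T>0$, and
\begin{equation}\label{mild}
u_t(x)=P_tu_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)g_s(y)F(ds,dy).
\end{equation}
\end{assumption}

For $g=\sigma(u)$ with $\sigma$ continuous, this is the class produced by the usual approximation with Lipschitz coefficients; compare \cite{S,MPS}. By the stochastic Fubini theorem, such solutions satisfy \eqref{weak} and its version for smooth time-dependent test functions. Set
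\[
\kappa=\frac{\alpha-\beta}2,\qquad a=\frac{\kappa}{1-\gamma},\qquad d_*=\alpha-a.
\]
For a compact set $K$, let $N_r(K)$ be the least number of balls of radius $r$ that cover it, and let $\overline{\dim}_BK$ be its upper box dimension.

\begin{theorem}\label{thmB}
Suppose Assumption~\ref{A2} holds. Let $t>0$, and let $K\subset\R^d$ be compact and non-empty.

(a) If $\limsup_{r\downarrow0}r^{d_*}N_r(K)>0$, and in particular if $\overline{\dim}_BK>d_*$, then
\[
\bP(u_t=0\text{ on }K,\ u_t\not\equiv0)=0.
\]

(b) If $\overline{\dim}_BK<d_*$, then as $|z|\to\infty$,
\[
\bP\big(u_t(x)>0\text{ for some }x\in K+z\big)=|z|^{-d-\alpha+o(1)}.
\]
\end{theorem}

The number $d_*$ plays the role of the saturation dimension introduced for superprocesses in \cite{H}. Taking $K$ to be a point shows that $\{x:u_t(x)>0\}$ has finite Lebesgue measure if $\gamma<\frac{\alpha+\beta}{2\alpha}$, and has full measure on $\{u_t\not\equiv0\}$ otherwise. Taking $K$ to be a cube leads to the next theorem. Note that $d_*>d$ is equivalent to \eqref{gammac}. Let $\zeta=\inf\{t:u_t\equiv0\}$.

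\begin{theorem}\label{thmC}
Suppose Assumption~\ref{A2} holds.

(a) If $d_*>d$, then for each $t>0$, $\supp(u_t)$ is a.s.\ compact. Almost surely, the times in $(0,\zeta)$ at which the support is unbounded form a dense uncountable subset of that interval.

(b) If $d_*=d$, then for each $t>0$, $\supp(u_t)$ is a.s.\ empty or equal to $\R^d$.

(c) If $d_*<d$, then a.s.\ $\supp(u_t)$ is empty or equal to $\R^d$ simultaneously for all $t>0$.
\end{theorem}

The super-stable process on $\R$ falls under (b). Its exceptional times \cite{HM2} show that (c) does not extend to $d_*=d$.

Two questions are left open. We prove the sharpness of Theorem~\ref{thmA} only within the stable family, and Theorem~\ref{thmB} does not decide every set of dimension exactly $d_*$.

We now describe the proofs. As in \cite{HO}, we start from the fact that mass sent into a vacant ball must leave zero through excursions, which are counted by a local time. We show that the masses of two imperfectly correlated regions never start such an excursion together. Informally, each excursion is born at a single point. Its mean occupation measure is then the Green function of $\xi$ from that point. For a bounded solution, this forces the Green function to be bounded. Tanaka's formula makes this rigorous without any excursion theory.

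For the fractional equation, noise and motion balance for a bump of width $r$ and height $r^a$, which lives for a time $r^\alpha$. For $\alpha=2$ the same exponent governs the modulus of continuity near zeros in \cite{MPS}. In time $r^\alpha$ a vacant region receives a density of order $r^\alpha$. A given ball of radius $r$ should therefore carry such a bump with probability of order $r^{d_*}$. We justify the upper bound with a barrier argument, and the lower bound with a second moment argument that tolerates long-range correlations.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sprel} constructs test functions and collects moment bounds.
\item Section~\ref{ssemi} proves two results on non-negative semimartingales.
\item Section~\ref{sbar} contains the barrier estimate.
\item Section~\ref{sproof} proves the theorems. The proof of Theorem~\ref{thmA} uses only Sections~\ref{stest} and~\ref{scorner}.
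\end{itemize}

\section{Preliminaries}\label{sprel}

Positive constants $c,C$ may change from line to line.

\subsection{Test functions for motions that do not hit points}\label{stest}

\begin{lemma}\label{ltest}
Suppose $\xi$ does not hit points. For all $\Gamma,R>0$ there are non-negative $\phi,\eta\in C_c^\infty(B(0,R))$ such that
\[
\phi(0)>\Gamma,\qquad\cL\phi\ge-\eta,\qquad\int\phi\le\int\eta=1.
\]
\end{lemma}

\begin{proof}
Let $S=1\wedge\inf\{t:|\xi_t|>R/4\}$, which is a.s.\ positive. Define
\[
\mu(A)=\E\int_0^S\ind_A(\xi_t)\,dt,\qquad\mu'(A)=\E[e^{-S};\xi_S\in A].
\]
The mass of $\mu'$ is less than one, and the strong Markov property gives $U\le\mu*\sum_{n\ge0}(\mu')^{*n}$. Since $U$ has no bounded density, neither does $\mu$.

For a probability density $\eta\in C_c^\infty(B(0,R/4))$, put $\phi(x)=\int\eta(x+y)\mu(dy)$. Then $\phi\in C_c^\infty(B(0,R/2))$ and $\int\phi\le1$. By Dynkin's formula,
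\[
\cL\phi(x)=\E[\eta(x+\xi_S)]-\eta(x)\ge-\eta(x).
\]
As $\eta$ runs through an approximate identity, $\sup\phi$ is unbounded, because otherwise $\mu$ would have a bounded density. Choose $\eta$ with $\sup\phi>\Gamma$, and translate both functions so that the maximum of $\phi$ is at the origin.
\end{proof}

\subsection{Moment bounds for the fractional equation}

Here Assumption~\ref{A2} is in force. We use the standard bounds \cite{BG,BJ}
\begin{equation}\label{hk}
p_t(x)\asymp t^{-d/\alpha}\wedge t|x|^{-d-\alpha},\qquad|\nabla\log p_t|\le Ct^{-1/\alpha},\qquad|\partial_t\log p_t|\le Ct^{-1}.
\end{equation}
The derivative bounds follow from the first bound, scaling, and the identity $\nabla p_t^{(d)}(x)=-2\pi x\,p_t^{(d+2)}(|x|)$ between the kernels in dimensions $d$ and $d+2$. The first bound also gives $p_s(x)\wedge p_t(y)\le Cp_{s+t}(x+y)$, and so
\begin{equation}\label{3p}
p_s(x)p_t(y)\le Cp_{s+t}(x+y)\big(p_s(x)+p_t(y)\big).
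\end{equation}
We also have
\begin{equation}\label{energy}
\cE(G)\le C\|G\|_{L^1}^{2-\beta/d}\|G\|_{L^\infty}^{\beta/d},\qquad\text{and hence}\qquad\cE(p_t)\le Ct^{-\beta/\alpha}.
\end{equation}
This is clear for white noise. For the Riesz kernel, split the integral according to whether $|x-y|^d$ exceeds $\|G\|_{L^1}/\|G\|_{L^\infty}$.

Write $\|\cdot\|_p$ for the norm of $L^p(\bP)$. For $p\ge2$, the inequalities of Burkholder, Minkowski and H\"older give
\begin{equation}\label{bdg}
\Big\|\iint G_s(y)F(ds,dy)\Big\|_p^2\le C_p\int\cE\big(\|G_s(\cdot)\|_p\big)\,ds.
\end{equation}
For integrals starting at time $s_0$, the same holds for norms conditional on $\sF_{s_0}$.

\begin{lemma}\label{lsup}
There is $p_0\ge2$ such that the following holds for $p\ge p_0$. Let $G$ be predictable, with
\[
\|G_s(y)\|_p\le A(1+|y-y_0|/r)^{\alpha\gamma}
\]
for all $y$ and almost all $s\in[s_0,s_0+2r^\alpha]$. Then
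\[
I(s,y)=\int_{s_0}^s\!\int p_{s-v}(y-y')G_v(y')F(dv,dy')
\]
has a continuous version on $Q=[s_0,s_0+2r^\alpha]\times\overline B(y_0,2r)$, and $\|\sup_Q|I|\|_p\le C_pAr^\kappa$.
\end{lemma}

\begin{proof}
By scaling we may take $A=r=1$ and $y_0=0$. For $v\le2$ and $|y|\le2$, the function $p_v(y-\cdot)(1+|\cdot|)^{\alpha\gamma}$ has integral at most $C$ and supremum at most $Cv^{-d/\alpha}$. By \eqref{energy}, its energy $\cE$ is at most $Cv^{-\beta/\alpha}$. From \eqref{hk},
\begin{align*}
|p_v(x)-p_v(x')|&\le C(|x-x'|v^{-1/\alpha})^{\kappa/2}\big(p_v(x)+p_v(x')\big),\\
|p_{v+h}(x)-p_v(x)|&\le C(h/v)^{\kappa/(2\alpha)}\big(p_{v+h}(x)+p_v(x)\big).
\end{align*}
Since $\beta+\kappa<\alpha$, \eqref{bdg} gives $\|I(s,y)-I(s',y')\|_p\le C_p(|s-s'|^{1/\alpha}+|y-y'|)^{\kappa/2}$ on $Q$. As $I(s_0,\cdot)=0$, Kolmogorov's continuity theorem finishes the proof.
\end{proof}

Apply the lemma with $G=g$ and large $p$, with $y_0$ ranging over a lattice. By Borel--Cantelli, for each $T$ we have a.s.
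\begin{equation}\label{growth}
\sup_{t\le T,\,x}(1+|x|)^{-\alpha/2}u_t(x)<\infty.
\end{equation}
In particular $\Pi_s=P_{t-s}u_s(x)$ is continuous on $[0,t]$. By \eqref{mild} it is a martingale, with $d\langle\Pi\rangle_s=\cE(p_{t-s}(x-\cdot)g_s)\,ds$.

\begin{lemma}\label{lmom}
Let $\Pi_s=P_{t-s}u_s(x)$, let $S\le t$ be a stopping time, and put $h=t-S$. For $p\ge2$,
\[
\E\Big[\sup_{S\le s\le t}|\Pi_s-\Pi_S|^p\,\Big|\,\sF_S\Big]^{1/p}\le C_ph^{\kappa/\alpha}\big(\Pi_S+h^{a/\alpha}\big)^\gamma.
\]
\end{lemma}

\begin{proof}
By approximation with finitely valued stopping times, we may take $S$ deterministic. By Doob's inequality it is enough to bound $\Pi_t-\Pi_S$. For $V\ge0$ on $[0,h]\times\R^d$, let
\[
\cT V(v,y)=\Big(\int_0^v\cE\big(p_{v-s}(y-\cdot)V(s,\cdot)\big)ds\Big)^{1/2}.
\]
This operator is monotone and sublinear. If $w(v,y)=p_v(y-y')$, then \eqref{3p} and \eqref{energy} give $\cT w\le Ch^{\kappa/\alpha}w$. By Minkowski's inequality the same bound holds for $w=P_vw_0$, for any $w_0\ge0$.

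Fix $\ell>0$, and set
\[
w(v,y)=P_vu_S(y)+\ell,\qquad V(v,y)=\E[(u_{S+v}(y)+\ell)^p\,|\,\sF_S]^{1/p}.
\]
Since $g\le C_0\ell^{\gamma-1}(u+\ell)$, \eqref{bdg} gives $V\le w+\lambda\cT V$ with $\lambda=C\ell^{\gamma-1}$. If $\ell\ge C_1h^{a/\alpha}$ with $C_1$ large, then $\lambda\cT w\le w/2$ and $\lambda\cT1\le1/2$. Iteration gives $V\le2w+(\lambda\cT)^nV$. The last term has $L^p(\bP)$ norm at most $2^{-n}\sup_{v,y}\|V(v,y)\|_p$, so $V\le2w$. Using \eqref{bdg} again,
\[
\E[|\Pi_t-\Pi_S|^p\,|\,\sF_S]^{1/p}\le\lambda\cT V(h,x)\le C\ell^{\gamma-1}h^{\kappa/\alpha}(\Pi_S+\ell).
\]
This holds a.s.\ for all rational $\ell\ge C_1h^{a/\alpha}$. Let $\ell$ decrease to $\Pi_S+C_1h^{a/\alpha}$.
\end{proof}

\section{The zero sets of non-negative semimartingales}\label{ssemi}

\subsection{The common zeros of two semimartingales}\label{scorner}

For a continuous semimartingale $Y$, let $L^x(Y)$ be its local times, taken right-continuous in $x$ \cite[Chapter VI]{RY}. Suppose that $Y\ge0$ and that $Y$ vanishes on a predictable set $Z$. Tanaka's formula and the occupation formula give
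\begin{equation}\label{tanaka}
\int_0^t\ind_Z\,dY=\frac12\int_0^t\ind_Z\,dL^0(Y)\ge0,\qquad\int_0^t\ind_Z\,d\langle Y\rangle=0.
\end{equation}
Hence the linear map $Y\mapsto\int_0^t\ind_Z\,dY$ is \emph{order preserving} on continuous semimartingales that vanish on $Z$. Only the finite variation part of $Y$ contributes to it.

The next proposition is the key to Theorem~\ref{thmA}. It is related to Tsirelson's theorem on the local times of correlated Brownian motions \cite{EY}. The local time step in its proof is Le Gall's argument \cite[Section IX.3]{RY}.

\begin{proposition}\label{pcorner}
Let $Y^1,Y^2\ge0$ be continuous semimartingales with $d\langle Y^i,Y^j\rangle=v_{ij}\,dt$. Suppose that $v_{12}\le\rho\sqrt{v_{11}v_{22}}$ for a constant $\rho\in[0,1)$. If both processes vanish on a predictable set $Z$, then a.s.
\[
\int_0^t\ind_Z\,d(Y^1\wedge Y^2)=0\qquad\text{for all }t\ge0.
\]
\end{proposition}

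\begin{proof}
On $\R_+^2$ define
\[
\Sigma=y_1+y_2,\qquad H=\frac{y_1y_2}{\Sigma},\qquad J=\frac{y_1^2y_2^2}{\Sigma^3},
\]
with $H=J=0$ at the origin. These functions are $1$-homogeneous and Lipschitz, and smooth away from the origin. With $x=y_1/\Sigma$, we have $H=\Sigma x(1-x)$ and $J=\Sigma x^2(1-x)^2$. The function $x(1-x)+x^2(1-x)^2$ has second derivative $-12x(1-x)$. Thus both $H$ and $H+J$ are concave.

Let $Y=(Y^1,Y^2)$ and $G\in\{H,H+J\}$, and apply It\^o's formula to $G(Y+(\eps,\eps))$. As $\eps\downarrow0$ the gradients converge boundedly, so the stochastic integrals converge locally uniformly in probability. The second order terms must then converge too, and they are non-increasing processes. It follows that $H(Y)$ and $J(Y)$ are continuous semimartingales.

A direct computation gives
\[
\frac12\sum_{i,j}v_{ij}\,\partial_i\partial_jH=-\frac{y_2^2v_{11}-2y_1y_2v_{12}+y_1^2v_{22}}{\Sigma^3}\le-(1-\rho)\frac{y_2^2v_{11}+y_1^2v_{22}}{\Sigma^3}.
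\]
Fatou's lemma, applied to the second order terms for $G=H$, therefore shows that a.s.
\begin{equation}\label{finite}
\int_0^t\ind_{\{\Sigma(Y)>0\}}\frac{(Y^2)^2v_{11}+(Y^1)^2v_{22}}{\Sigma(Y)^3}\,ds<\infty.
\end{equation}
On $\{J>0\}$ we have $|\partial_iJ|\le2J/y_i$, and so
\[
\frac1J\sum_{i,j}v_{ij}\,\partial_iJ\,\partial_jJ\le8J\Big(\frac{v_{11}}{y_1^2}+\frac{v_{22}}{y_2^2}\Big)=8\,\frac{y_2^2v_{11}+y_1^2v_{22}}{\Sigma^3}.
\]
By \eqref{finite} and the occupation formula,
\[
\int_0^\infty L_t^x(J(Y))\,\frac{dx}x=\int_0^t\ind_{\{J(Y)>0\}}\frac{d\langle J(Y)\rangle}{J(Y)}<\infty.
\]
Right-continuity forces $L^0_t(J(Y))=0$, and then $\int_0^t\ind_Z\,dJ(Y)=0$ by \eqref{tanaka}.

For $0\le x\le1/2$ and $\eps>0$ we have $x\le\eps+4x^2(1-x)^2/\eps$. Hence $y_1\wedge y_2\le\eps\Sigma+4J/\eps$, and order preservation gives
\[
0\le\int_0^t\ind_Z\,d(Y^1\wedge Y^2)\le\eps\int_0^t\ind_Z\,d(Y^1+Y^2).
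\]
Let $\eps\downarrow0$.
\end{proof}

\subsection{Families of weakly correlated semimartingales}

Here the noise is as in Assumption~\ref{A2}(b).

\begin{lemma}\label{lcorr}
Let $G,G'$ be bounded real functions supported in balls of radius $r$ whose centres are at distance $D\ge10r$. Then
\[
|\cE(G,G')|\le C_2(r/D)^\beta\sqrt{\cE(G)\cE(G')}.
\]
\end{lemma}

\begin{proof}
For white noise the left side is zero. For the Riesz kernel, scale so that $r=1$ and translate both balls to the origin. The left side becomes $|\iint G(x)G'(y)k(x,y)\,dx\,dy|$, where
\[
k(x,y)=\chi(x)\chi(y)|x-y-z|^{-\beta},\qquad|z|=D,
\]
and $\chi\in C_c^\infty(B(0,2))$ equals one on $B(0,1)$. Each derivative of $k$ is $O(D^{-\beta})$. Therefore $|\hat k(\omega,\omega')|\le CD^{-\beta}(1+|\omega|)^{-d}(1+|\omega'|)^{-d}$. Since $\cE(G)=c\int|\hat G|^2|\omega|^{\beta-d}d\omega$, Cauchy--Schwarz gives $\int|\hat G|(1+|\omega|)^{-d}d\omega\le C\cE(G)^{1/2}$. Fourier inversion completes the proof.
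\end{proof}

\begin{definition}
A continuous process $M\ge0$ on $[s_0,t_0)$ is \emph{driven in} a ball $B$ if
\[
M_s=M_{s_0}+\int_{s_0}^se_v\,dv+\int_{s_0}^s\!\int G_v(y)F(dv,dy),
\]
where $e\ge0$ and $G$ are predictable, and each $G_v$ is a bounded function supported in $\overline B$. We say that $M$ \emph{survives} if it enters $[1,\infty)$ before it hits $0$, or if $\inf M>0$.
\end{definition}

No bound on the size of $G$ is imposed. The supermartingales used below are those of Neveu's proof of hypercontractivity \cite{N}.

\begin{proposition}\label{pmany}
There are $L,c>0$, depending only on $d$ and $\beta$, with the following properties.

(a) Let $x_1,\dots,x_N$ be at mutual distance at least $Lr$. Let $M^i$ be driven in $B(x_i,r)$, with $M^i_{s_0}\ge\lambda$ for a constant $\lambda>0$. Then
\[
\bP(\text{some }M^i\text{ survives}\,|\,\sF_{s_0})\ge c\,(N\lambda\wedge1).
\]

(b) Consider $m$ such families on the same time interval, each with $N\lambda\ge1$. Suppose the balls of the $k$th family lie in $B(z_k,\ell)$, and the $z_k$ are at mutual distance at least $Lm^{1/\beta}\ell$. Then the probability that no process survives is at most $e^{-cm}$.
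\end{proposition}

\begin{proof}
Choose $L\ge10$ with $C_2L^{-\beta}\le1/4$. Replacing $\lambda$ by $\lambda\wedge N^{-1}$, we may assume $N\lambda\le1$.

(a) Up to the first zero of $M^i$, let
\[
\widetilde M^i_s=\frac{\lambda M^i_s}{M^i_{s_0}}\exp\Big(-\int_{s_0}^s\frac{e^i_v}{M^i_v}\,dv\Big)\le M^i_s,
\]
and stop this process when it reaches $0$ or $1$. By It\^o's formula it is a continuous martingale in $[0,1]$, started from $\lambda$ and driven in $B(x_i,r)$. If $M^i$ does not survive, the limit of $\widetilde M^i$ at $t_0$ is zero.

For $i\ne j$ put $k_{ij}=|x_i-x_j|/(Lr)\ge1$ and $\rho_{ij}=k_{ij}^{-\beta}/4$. By Lemma~\ref{lcorr}, the instantaneous correlation of $\widetilde M^i$ and $\widetilde M^j$ is at most $\rho_{ij}$. Write $q=1-\rho_{ij}$ and $d\langle\widetilde M^i\rangle=(\widetilde M^i)^2\sigma_i^2\,ds$. Until it is absorbed at zero, $(\widetilde M^i\widetilde M^j)^q$ has drift at most
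\[
\tfrac q2\,(q-1+q\rho_{ij})(\sigma_i^2+\sigma_j^2)(\widetilde M^i\widetilde M^j)^q\le0.
\]
It is therefore a supermartingale. Define
\[
X=\sum_i\widetilde M^i,\qquad V=X+\sum_{i\ne j}(\widetilde M^i\widetilde M^j)^{1-\rho_{ij}}.
\]
Then $V$ is a supermartingale, and $V\ge X^2$.

We claim that $\sum_{j\ne i}\lambda^{1-2\rho_{ij}}\le C$ for each $i$. At most $C\lambda^{-1/2}$ indices $j$ have $k_{ij}\le\lambda^{-1/(2d)}$, and each contributes at most $\lambda^{1/2}$. For the other indices,
\[
\lambda^{-2\rho_{ij}}\le\exp\big(\lambda^{\beta/(2d)}\log(1/\lambda)\big)\le C,
\]
so together they contribute at most $CN\lambda\le C$. This proves the claim, and so $V_{s_0}\le C_3N\lambda$.

Let $\eps=1/(2C_3)$ and $W=1-2\eps X+2\eps^2V$. This is a bounded supermartingale, with $W\ge1/2$ and $W_{s_0}\le1-\eps N\lambda$. If no process survives, its limit at $t_0$ is $1$. This proves (a).

(b) Let $W^k$ be the supermartingale just constructed for the $k$th family. Its martingale part is a stochastic integral whose integrand is supported in $\overline B(z_k,\ell)$. By Lemma~\ref{lcorr}, distinct $W^k$ have instantaneous correlation at most $1/m$. Write $d\langle W^k\rangle=(W^k)^2w_k^2\,ds$ with $w_k\geq 0$. In It\^o's formula for $\Xi=\prod_k(W^k)^{1/2}$, the second order term is at most
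\[
\frac{\Xi}8\Big(-\sum_kw_k^2+\frac1m\sum_{k\ne l}w_kw_l\Big)\le0.
\]
Thus $\Xi$ is a supermartingale started at or below $(1-\eps)^{m/2}$. It ends at $1$ if no process survives.
\end{proof}

\section{The behaviour of solutions below a barrier}\label{sbar}

Suppose that Assumption~\ref{A2} holds. Fix $t>0$, a non-empty compact set $K\subset B(0,R)$, and $k$ with $\overline{\dim}_BK<k<d_*$. Choose $p\ge p_0$ with $a(p\gamma-1)\ge d+\alpha$. Then choose $b\in(a,\alpha)$ close to $a$ and $\alpha'\in(0,\alpha)$ close to $\alpha$, so that
\begin{equation}\label{par}
\alpha'-b-p\theta>k,\qquad\text{where }\theta:=(1-\gamma)(b-a)=(1-\gamma)b-\kappa.
\end{equation}
Fix $\eps\in(0,1)$, and put $\delta=|z|^{-d-\alpha}$ and $r_0=\delta^\eps$. Throughout this section $|z|$ is large. Constants may depend on everything fixed above except $z$.

For $s<t$ let
\[
\varrho(s,y)=\max\big\{(t-s)^{1/\alpha},\ \operatorname{dist}(y,K+z)\big\},
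\]
and define the stopping time
\[
\tau=t\wedge\inf\big\{s<t:\ u_s(y)\ge\varrho(s,y)^b\text{ for some }y\text{ with }\varrho(s,y)\le r_0\big\}.
\]
If $\tau=t$, then $u_t=0$ on $K+z$ by continuity. Set
\begin{equation}\label{mu}
\mu_s(y):=\E[u_s(y);s<\tau]\le P_su_0(y)\le C(1+|y|)^{-d-\alpha}.
\end{equation}
Because $b>a$, the noise dominates the motion below the barrier. This makes $\mu$ much smaller than the barrier itself.

\begin{lemma}\label{lmean}
For $s<t$ and $y\in D:=B(z,R+2)$, we have $\mu_s(y)\le C\delta r_0^{-\alpha}\varrho(s,y)^{\alpha'}$.
\end{lemma}

\begin{proof}
By \eqref{mu}, for $y\in B(z,R+1)$ and $v<t$,
\begin{equation}\label{outside}
\int_{D^c}\mu_v(y')|y-y'|^{-d-\alpha}dy'\le C\delta.
\end{equation}
Fix $t'<t$. Let $A$ be the least number in $[\delta,\infty)$ such that $\mu\le A\varrho^{\alpha'}$ on $[0,t']\times D$. Where $\varrho\ge r_0/2$, the ratio $\mu/\varrho^{\alpha'}$ is at most $C\delta r_0^{-\alpha}$ by \eqref{mu}.

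Now take $(s,y)$ with $s\le t'$ and $r:=\varrho(s,y)<r_0/2$. Let $h=r^{\alpha+\theta}$. For $v\in[s-h,s]$ we have $\varrho(v,y')\le\max\{2r,r+|y-y'|\}$. Write
\[
\Pi_v:=P_{s-v}u_v(y)=\Pi_v'+\Pi_v'',
\]
where $\Pi'_v$ is the contribution of $B(y,r)$. From \eqref{hk}, \eqref{outside} and the definition of $A$,
\begin{equation}\label{far}
\E[\Pi''_v;v<\tau]\le Ch(Ar^{\alpha'-\alpha}+\delta)\le CAr^{\alpha'+\theta},\qquad\E[\Pi_v;v<\tau]\le CAr^{\alpha'}.
\end{equation}
For $G\ge0$ we have $\cE(G)\ge cr^{-\beta}(\int_{B(y,r)}G)^2$; for white noise this is Cauchy--Schwarz. If $v<\tau$, then $u_v\le(2r)^b$ on $B(y,r)$, and so $g_v\ge cr^{-b(1-\gamma)}u_v$ there. Therefore
\begin{equation}\label{qv}
\frac{d\langle\Pi\rangle_v}{dv}\ge cr^{-\beta-2b(1-\gamma)}(\Pi_v')^2=\frac{c}{hr^\theta}(\Pi'_v)^2\qquad\text{for }v<\tau.
\end{equation}

On $\{s<\tau\}$ we have $\Pi_s=u_s(y)\le1$. Jensen's inequality thus gives $\mu_s(y)\le\E[\Pi_v\wedge1;v<\tau]$ for every $v\in[s-h,s]$. Let $\psi(x)=(x\wedge1)x^{-2}\ind_{\{x>\delta r^\alpha\}}$. By considering which of $\Pi'_v$ and $\Pi''_v$ is larger, we see that
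\[
\Pi_v\wedge1\le\delta r^\alpha+2\Pi_v''+4(\Pi_v')^2\psi(\Pi_v).
\]
Average over $v$, and use \eqref{far} and \eqref{qv}. This gives
\[
\mu_s(y)\le\delta r^\alpha+CAr^{\alpha'+\theta}+Cr^\theta\,\E\Big[\int_{s-h}^s\psi(\Pi_v)\,d\langle\Pi\rangle_v;\ s-h<\tau\Big].
\]
By Tanaka's formula, the local time accumulated by $\Pi$ at any level during $[s-h,s]$ has conditional mean at most $2\Pi_{s-h}$, given $\sF_{s-h}$. Also $\int_0^\infty\psi\le C\log(1/r)$, since $r\le\delta^\eps$. The occupation formula and \eqref{far} now give
\[
\mu_s(y)\le\delta r^\alpha+CAr^{\alpha'+\theta}\log(1/r)\le(\delta+A/2)\,r^{\alpha'}
\]
for large $|z|$. Hence $A\le\max\{C\delta r_0^{-\alpha},\delta+A/2\}$. So $A\le C\delta r_0^{-\alpha}$, uniformly in $t'$.
\end{proof}

\begin{proposition}\label{pbar}
We have $\bP(\tau<t)\le C\delta^{1-\eps(1+\alpha p)}$.
\end{proposition}

\begin{proof}
Let $A_1=\delta^{1-\eps}r_0^{-\alpha p}$ and $q=\alpha'+b(p\gamma-1)$, so that $d+\alpha\le q\le\alpha p\gamma$. We claim that
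\begin{equation}\label{gmom}
\E[g_v(y)^p;v<\tau]\le CA_1\varrho(v,y)^q\qquad\text{for all }v<t,\ y\in\R^d.
\end{equation}
If $\varrho\le r_0$, the left side is at most $C\varrho^{b(p\gamma-1)}\mu_v(y)$, and Lemma~\ref{lmean} applies. If $\varrho>r_0$, then H\"older's inequality and the moment bounds in Assumption~\ref{A2} give
\[
\E[u_v(y)^{p\gamma}]\le C\,\E[u_v(y)]^{1-\eps}\le C\delta^{1-\eps}(1+|y-z|)^{d+\alpha}\le C\delta^{1-\eps}(\varrho/r_0)^q.
\]
This proves \eqref{gmom}.

For each $r=2^{-n}r_0$ with $n\ge0$, cover $K+z$ by at most $Cr^{-k}$ balls $B(y_0,r)$ that meet it. For such a ball let $s_0=t-2r^\alpha$, and let $I$ and $Q$ be as in Lemma~\ref{lsup}, with $G_v=g_v\ind_{\{v\le\tau\}}$. For $s_0\le v<t$ we have $\varrho(v,y)\le C(r+|y-y_0|)$. Lemma~\ref{lsup} and \eqref{gmom} give the first bound below, and Lemma~\ref{lmean} and \eqref{outside} give the second:
\begin{equation}\label{two}
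\E\sup_Q|I|^p\le CA_1r^{q+\kappa p},\qquad\E[P_{r^\alpha}u_{s_0}(y_0);s_0<\tau]\le CA_1r^{\alpha'}.
\end{equation}

If $\tau<t$, there is $y$ with $\varrho(\tau,y)\le r_0$ and $u_\tau(y)\ge\varrho(\tau,y)^b$. Choose $r=2^{-n}r_0$ with $r/2<\varrho(\tau,y)\le r$. Then $r^\alpha\le\tau-s_0\le2r^\alpha$, and $|y-y_0|\le2r$ for one of the balls. By \eqref{mild} and \eqref{hk},
\[
(r/2)^b\le u_\tau(y)=P_{\tau-s_0}u_{s_0}(y)+I(\tau,y)\le CP_{r^\alpha}u_{s_0}(y_0)\ind_{\{s_0<\tau\}}+\sup_Q|I|.
\]
By \eqref{two} and Markov's inequality, the right side is at least $(r/2)^b$ with probability at most
\[
CA_1\big(r^{\alpha'-b}+r^{q+\kappa p-bp}\big)\le CA_1r^{\alpha'-b-p\theta}.
\]
By \eqref{par}, the sum over all balls and all $r$ is at most $CA_1$.
\end{proof}

\section{Proof of main results}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix a ball $B=B(x_0,2R)$. Choose $\chi\in C_c^\infty(B(x_0,R))$ with $0\le\chi\le1$ and $\chi>0$ on $B(x_0,R/2)$. Let
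\[
Z=\{t:u_t=0\text{ a.e.\ on }B\}.
\]
This set is predictable, because it is the zero set of $\langle u_t,\chi_B\rangle$ for a smooth $\chi_B\geq0$ that is positive exactly on $B$. For $n\in\N$ let $T=n\wedge\inf\{t:\|u_t\|_{L^\infty(B)}>n\}$. By local boundedness, $T\uparrow\infty$ as $n\to\infty$.

For continuous semimartingales $Y$ that vanish on $Z$, put $\cA(Y)=\int_0^T\ind_Z\,dY$. By \eqref{tanaka}, $\cA$ is order preserving. Outside $B$ we have $\cL\chi(x)=\int\chi(x+y)\nu(dy)$. Since $f(0)=0$, \eqref{weak} and \eqref{tanaka} give
\begin{equation}\label{influx}
\cA(\langle u,\chi\rangle)=\int_0^T\ind_Z(t)\iint u_t(x)\chi(x+y)\,\nu(dy)\,dx\,dt.
\end{equation}
We show that this is zero almost surely.

\emph{Step 1: reduction to one small region.} Given $\Gamma>0$, take $\phi,\eta$ from Lemma~\ref{ltest}. Choose $\eps>0$ with $\phi\ge\Gamma$ on $B(0,3\eps)$. If $\Lambda$ is a function, Assumption~\ref{A1} lets us choose $\eps'\in(0,\eps/2)$ such that
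\[
\rho:=\frac{\sup_{\eps\le|x|\le2R}\Lambda(x)}{\inf_{|x|\le2\eps'}\Lambda(x)}<1.
\]
For white noise take $\eps'=\eps/4$ and $\rho=0$. Write $\chi$ as a finite sum $\sum_j\chi_j$, where $0\le\chi_j\in C_c^\infty(B(x_j,\eps'))$ and $x_j\in B(x_0,R)$. Set
\[
X^j=\langle u,\chi_j\rangle,\qquad\Phi=\max_j\,\langle u,\phi(\cdot-x_j)\rangle.
\]
These are non-negative continuous semimartingales that vanish on $Z$.

Call a pair $(j,k)$ \emph{distant} if $|x_j-x_k|>2\eps$. Since $g\ge0$, a distant pair satisfies
\[
\cE(g\chi_j,g\chi_k)\le\rho\sqrt{\cE(g\chi_j)\,\cE(g\chi_k)}.
\]
Proposition~\ref{pcorner} then gives $\cA(X^j\wedge X^k)=0$.

At any given time, let $j$ maximize $X^j$. The $X^k$ with $|x_k-x_j|\le2\eps$ sum to at most $\Phi/\Gamma$. Every other $X^k$ equals $X^j\wedge X^k$. Hence at all times
\[
\langle u,\chi\rangle\le\frac\Phi\Gamma+\sum_{(j,k)\text{ distant}}X^j\wedge X^k,
\]
and therefore
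\begin{equation}\label{key}
\cA(\langle u,\chi\rangle)\le\cA(\Phi)/\Gamma.
\end{equation}

\emph{Step 2: a bound that does not depend on $\Gamma$.} We may restrict to the event $\{T>0\}\in\sF_0$. Let $C_n=n+\sup_{[0,n]}|f|$. The translates of $\phi$ and $\eta$ by $x_j$ are supported in $B$. Up to time $T$, each process $\langle u,\phi(\cdot-x_j)\rangle$ therefore lies in $[0,n]$ and has drift at least $-C_n$.

A maximum of submartingales is a submartingale. So $\Phi_{t\wedge T}+C_n(t\wedge T)$ is a submartingale with values in $[0,n+nC_n]$, and its increasing part $V$ satisfies $\E V_\infty\le n+nC_n$. By \eqref{tanaka} the martingale part does not contribute to $\cA(\Phi)$, and hence $\cA(\Phi)\le V_\infty$. Now \eqref{key} gives
\[
\E\,\cA(\langle u,\chi\rangle)\le(n+nC_n)/\Gamma.
\]
Since $\Gamma$ is arbitrary, \eqref{influx} vanishes a.s.

\emph{Step 3: conclusion.} Let $n\to\infty$, and let $B$ range over the balls with rational centre and radius. Almost surely, for almost every $t$, the double integral in \eqref{influx} is zero for each such ball on which $u_t$ vanishes. Fix such a $t$. Suppose $x\in\supp(u_t)$, $y\in\supp(\nu)$ and $x+y\notin\supp(u_t)$. Then some rational ball $B$ is disjoint from $\supp(u_t)$ and has $x+y\in B(x_0,R/2)$. For this ball the double integral is positive, which is a contradiction.
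\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) Let $c_1=p_1(0)/4$. Take a smooth convex function $\Theta$ that vanishes on $[0,c_1]$ and satisfies $(x-2c_1)^+\le\Theta(x)\le x$ for $x\ge0$. Put $\varphi(v,y)=\Theta(p_v(y))$ for $0<v\le1$.

By \eqref{hk}, there is $R$ such that $\varphi(v,y)=0$ for $|y|\ge R$. By scaling, $\int\varphi(v,y)\,dy\ge\int(p_1-2c_1)^+>0$. Convexity gives $\cL\varphi\ge\Theta'(p_v)\cL p_v=\partial_v\varphi$. For $|y|>R$ we have $\partial_v\varphi=0$ and $\cL\varphi\ge c|y|^{-d-\alpha}$.

For small $r$, choose points $x_1,\dots,x_N\in K$ at mutual distance at least $LRr$, with $N\ge cN_r(K)$. For $s\in[t-r^\alpha,t)$ let
\[
\phi^i_s(y)=r^{-d}\varphi\big((t-s)/r^\alpha,(y-x_i)/r\big).
\]
These functions satisfy
\begin{equation}\label{focus}
\phi^i_s(y)\le p_{t-s}(y-x_i),\qquad(\partial_s+\cL)\phi^i_s(y)\ge c|y-x_i|^{-d-\alpha}\ind_{\{|y-x_i|>Rr\}}.
\end{equation}

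Fix $n\in\N$. It suffices to show that the event
\[
A=\Big\{u_t=0\text{ on }K,\ \int_{B(0,n)}u_t>1/n\Big\}
\]
is null. Let $T$ be the first time $s\ge t-r^\alpha$ at which $\int_{B(0,n)\setminus B(x_i,Rr)}u_s\le1/n$ for some $i$. By \eqref{focus}, before $T$ the drift of $\langle u_s,\phi^i_s\rangle$ is at least a constant $\delta>0$ that does not depend on $r$.

Put $\lambda=\delta r^{d_*}\wedge\frac12$, and let $M^i$ be the process
\[
r^{-a}\langle u_s,\phi^i_s\rangle+\lambda\,(t-s)/r^\alpha,\qquad s\in[t-r^\alpha,t),
\]
stopped at $T$. Its drift is non-negative, so it is driven in $B(x_i,Rr)$, and it starts at or above $\lambda$. Let $E_r$ be the event that some $M^i$ survives. By hypothesis, $N\lambda$ is bounded below along a sequence $r\downarrow0$. Along this sequence, Proposition~\ref{pmany}(a) gives
\begin{equation}\label{lower}
\bP(E_r\,|\,\sF_{t-r^\alpha})\ge c.
\end{equation}

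We claim that, a.s.\ on $A$, the event $E_r$ fails for all small $r$ in the sequence. By continuity of $u$, on $A$ we have $T>t$ for small $r$, and then $M^i_s\to0$ as $s\uparrow t$. It remains to show that no $M^i$ reaches $1$.

If $M^i$ reaches $1$, then \eqref{focus} gives a rational $s\in[t-r^\alpha,t)$ with
\[
P_{t-s}u_s(x_i)\ge r^a/4\ge(t-s)^{a/\alpha}/4.
\]
At such a time, Lemma~\ref{lmom} with $p=2$ and Cauchy--Schwarz give $\bP(u_t(x_i)>0\,|\,\sF_s)\ge c$. Hence $\bP(A\,|\,\sF_s)\le1-c$. But $A\in\sF_{t-}$, so $\bP(A\,|\,\sF_s)\to\ind_A$ as $s\uparrow t$, a.s.\ and in $L^1$. This proves the claim.

By \eqref{lower} and the claim,
\[
c\,\bP(A)\le\E\big[\bP(A\,|\,\sF_{t-r^\alpha})\ind_{E_r}\big]=\bP(A\cap E_r)+o(1)\to0.
\]

(b) The upper bound follows from Proposition~\ref{pbar}, since $\eps$ is arbitrary and $p$ does not depend on it. For the lower bound take $x\in K+z$. For every $q>1$ and large $|z|$,
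\[
c|z|^{-d-\alpha}\le\E[u_t(x)]\le C_q\,\bP(u_t(x)>0)^{1-1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(a) Here $d=1$. Apply Theorem~\ref{thmB}(b) with $K=[0,1]$ and $z\in\mathbb Z$. By Borel--Cantelli, $\supp(u_t)$ is a.s.\ compact.

For the exceptional times we use the Baire category argument of \cite{HO}. By continuity, $\zeta>0$, and the sets $O_n=\{t:u_t\not\equiv0\text{ on }(n,n+1)\}$ are open. Let $\chi\geq0$ be smooth and positive exactly on $(n,n+1)$. If $O_n$ missed a subinterval of $(0,\zeta)$, then $\langle u,\chi\rangle$ would vanish there. Its finite variation part would then be constant there, although $\langle u_s,\cL\chi\rangle>0$. So every $O_n$ is dense in $(0,\zeta)$, and $\bigcap_nO_n$ is dense and uncountable in that interval.

(b) Apply Theorem~\ref{thmB}(a) to all closed rational balls.

(c) Since $\alpha-d<a$, we can choose $a'>0$ with $\alpha-d<a'<a\wedge\alpha$. Then choose $\theta\in(0,1)$ with $d(1-\theta)>\alpha-a'$. Fix a ball $B=B(x_0,2R)$ and $n\in\N$. It suffices to show that a.s.\ there is no $t\in(0,n]$ with
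\begin{equation}\label{bad}
u_t=0\text{ on }B\qquad\text{and}\qquad\int_{B(0,n)}u_t>1/n.
\end{equation}

Take a non-zero $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$. The function $\cL\varphi$ is continuous, positive wherever $\varphi=0$, and of order $|y|^{-d-\alpha}$ at infinity. Hence $\cL\varphi+C_4\varphi\ge c(1+|y|)^{-d-\alpha}$ for some $C_4>0$.

For large $j\in\N$, let $h=r^\alpha=2^{-j}$, $\ell=r^\theta$ and $m=j^2$. Inside $B(x_0,R)$ we can place $m$ families of balls $B(x_i,r)$, arranged as in Proposition~\ref{pmany}(b), each with $N\ge c(\ell/r)^d$ members. Let $\phi^i=r^{-d}\varphi((\cdot-x_i)/r)$.

For $s_0\in h\mathbb Z\cap[0,n]$, let $T$ be the first time $s\ge s_0$ with $\int_{B(0,n)}u_s\le1/n$. Before $T$ we have $\langle u_s,(\cL+C_4/h)\phi^i\rangle\ge\delta$, for a constant $\delta>0$ that does not depend on $j$. Let $M^i$ be the process
\[
r^{-a'}\Big(e^{C_4(s-s_0)/h}\langle u_s,\phi^i\rangle+\delta(s_0+h-s)^+\Big),\qquad s\in[s_0,s_0+2h),
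\]
stopped at $T$. It is driven in $B(x_i,r)$ and starts at or above $\lambda=\delta r^{\alpha-a'}$. For large $j$ we have $\lambda\le1/2$ and $N\lambda\ge1$. Since $\sum_j2^je^{-cj^2}<\infty$, Proposition~\ref{pmany}(b) and Borel--Cantelli show that, a.s.\ for all large $j$,
\begin{equation}\label{one}
\text{for every }s_0,\text{ some }M^i\text{ survives}.
\end{equation}

Let $\Pi^i_s=P_{s_0+3h-s}u_s(x_i)$ for $s\in[s_0,s_0+3h]$. By \eqref{hk}, there is $c_2>0$ such that $M^i_s\ge1$ and $s\le T$ imply $\Pi^i_s\ge2c_2r^{a'}$. Apply Lemma~\ref{lmom} at the first time that $\Pi^i\ge2c_2r^{a'}$. The probability that $\Pi^i$ reaches this level and later falls below $c_2r^{a'}$ is at most
\[
C_p\big(r^{\kappa-(1-\gamma)a'}\big)^p=C_p\,r^{p(1-\gamma)(a-a')}.
\]
There are at most $Cr^{-\alpha-d}$ pairs $(s_0,i)$. Taking $p$ large, we conclude that a.s.\ no such fall occurs for large $j$.

Suppose that \eqref{bad} holds for some $t\in(0,n]$. For large $j$, choose $s_0$ with $t\in[s_0+h,s_0+2h)$. By continuity $T>t$, and so $M^i_t=0$ for all $i$. By \eqref{one}, some $M^i$ entered $[1,\infty)$ before time $t$. For this $i$ we have $\Pi^i_t\ge c_2r^{a'}$. On the other hand, since $u_t=0$ on $B$, \eqref{hk} and \eqref{growth} give
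\[
\Pi^i_t\le Ch\int_{B^c}u_t(y)|y-x_i|^{-d-\alpha}dy\le C(\omega)\,r^\alpha.
\]
As $a'<\alpha$, these two bounds are incompatible for large $j$.
\end{proof}

\begin{thebibliography}{MPS06}

\bibitem[Ber96]{B} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem[BG60]{BG} R. M. Blumenthal and R. K. Getoor. Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

\bibitem[BJ07]{BJ} K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem[\'EY98]{EY} M. \'Emery and M. Yor. Sur un th\'eor\`eme de Tsirelson relatif \`a des mouvements browniens corr\'el\'es et \`a la nullit\'e de certains temps locaux. \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686 (1998), 306--312.

\bibitem[EP91]{EP} S. Evans and E. Perkins. Absolute continuity results for superprocesses with some applications. \emph{Trans. Amer. Math. Soc.} 325 (1991), 661--681.

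\bibitem[HKY23]{HKY} B.-S. Han, K. Kim and J. Yi. The compact support property for solutions to the stochastic partial differential equations with colored noise. \emph{SIAM J. Math. Anal.} 55 (2023), 7665--7703.

\bibitem[HM25]{HM1} J. Hong and L. Mytnik. Exceptional times for the instantaneous propagation of superprocess. \emph{Trans. Amer. Math. Soc. Ser. B} 12 (2025), 470--515.

\bibitem[HM26]{HM2} J. Hong and L. Mytnik. Exceptional times of compact support for $\alpha$-stable superprocesses. arXiv:2610.34757.

\bibitem[Hug20]{H} T. Hughes. The density of the $(\alpha,\beta)$-superprocess and singular solutions to a fractional non-linear PDE. arXiv:2002.09742.

\bibitem[HO26]{HO} T. Hughes and M. Ortgiese. A compact support property for infinite-dimensional SDEs with H\"older continuous coefficients. arXiv:2603.29442.

\bibitem[HZ22]{HZ} T. Hughes and X. Zhou. Instantaneous support propagation for $\Lambda$-Fleming--Viot processes. arXiv:2203.02415.

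\bibitem[Isc88]{I} I. Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988), 200--221.

\bibitem[Kry97]{K} N. V. Krylov. On a result of C. Mueller and E. Perkins. \emph{Probab. Theory Related Fields} 108 (1997), 543--557.

\bibitem[LZ08]{LZ} Z. Li and X. Zhou. Distribution and propagation properties of superprocesses with general branching mechanisms. \emph{Commun. Stoch. Anal.} 2 (2008).

\bibitem[Mue91]{M} C. Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.

\bibitem[MP92]{MP} C. Mueller and E. Perkins. The compact support property for solutions to the heat equation with noise. \emph{Probab. Theory Related Fields} 93 (1992), 325--358.

\bibitem[MPS06]{MPS} L. Mytnik, E. Perkins and A. Sturm. On pathwise uniqueness for stochastic heat equations with non-Lipschitz coefficients. \emph{Ann. Probab.} 34 (2006), 1910--1959.

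\bibitem[Nev76]{N} J. Neveu. Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Sect. B} 12 (1976), 105--109.

\bibitem[Per90]{P} E. Perkins. Polar sets and multiple points for super-Brownian motion. \emph{Ann. Probab.} 18 (1990), 453--491.

\bibitem[PUN26]{U} Pathwise uniqueness and nonuniqueness for the nonnegative stochastic heat equation. Preprint, arXiv:2612.24333.

\bibitem[RY99]{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem[Shi94]{S} T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46 (1994), 415--437.

\end{thebibliography}

\end{document}
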